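# Retracts of time-like graphs and uniqueness of the natural process

Claude

*Autonomous unpublished manuscript*

**Abstract.** A process on a time-like graph is built by attaching conditionally independent bridges one at a time. Tadić proved that its distribution does not depend on the order of construction, even on an infinite graph, which settled a conjecture of Burdzy and Pal. We give a short proof of this theorem by a single induction over the time-preserving retracts of the graph. As an application we also give a short proof of his theorem that natural Brownian motion on a rhombus grid converges to the solution of the stochastic heat equation.

## Introduction

In a graphical model, random variables sit at the vertices of a graph, and the graph prescribes their conditional independencies. Burdzy and Pal [1] introduced a continuous analogue. Each point of a **time-like graph** (TLG) has a time and carries a random variable, and each path that moves forward in time carries a given Markov process. The graph is grown from a single path through a **tower** of subgraphs, and each new edge receives a Markov bridge.

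A graph has many towers, so one must ask whether they all give the same distribution. For their class of graphs, Burdzy and Pal proved this in the finite case and in the infinite planar case. They conjectured that planarity is unnecessary. Tadić [6, Theorem 2.24] proved the conjecture for the larger TLG$^*$ family, with distributions that may vary from path to path.

His proof is the only one known to us. It first obtains uniqueness on finite graphs from a hereditary spine-Markovian property. It then compares two infinite towers using a reconstruction theorem for spines, interval subgraphs, a lattice property and a transformation that collapses cells.

### Retracts and uniqueness

In §1 we observe that each member of a tower is a **retract** of the whole graph, a property that refers to no tower. The key fact, Lemma 1.6, is that a retract can be moved one step down any tower by deleting or exchanging one path.

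In §2 this gives a conditional independence for retracts (Proposition 2.4), and uniqueness follows (Theorem 2.5). Finite and infinite graphs are treated together, and none of the tools listed above is needed.

The construction and Lemma 2.3 come from [1, 6]. Proposition 2.4 is a variant of Tadić's spine-Markovian property, and rerouting a path around the last edge is also a step in his argument. Retracts and folds are standard notions of graph theory. Our contribution is to run the induction over retracts.

### The stochastic heat equation

The other principal result of [6] is a scaling limit [6, Theorem 7.8], proved there through a local limit theorem and error estimates for an Euler scheme. In §3 we use uniqueness to start the construction at any row of the grid. This reduces the limit to one covariance estimate.

Covariance limits on time-like graphs first appear in [1, Theorem 6.1]. Random walk representations like ours are used in [6] and are standard for harness processes [3, 5].

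No result of [1] or [6] is assumed. The general facts we use are stated in the Appendix.

## 1. Geometry of towers and retracts

### 1.1. Basic definitions

Fix a closed interval $\mathbb T\subset\mathbb R$, possibly unbounded. The first coordinate of a point of $\mathbb T\times\mathbb R^2$ is its **time**. An **arc** $e$ is the graph of a continuous function $J\to\mathbb R^2$, where $J\subset\mathbb T$ is a nondegenerate closed interval. Its **ends** are its points over the finite endpoints of $J$. We write $\partial e$ for the set of ends and $e^\circ=e\setminus\partial e$ for the **interior**. Two arcs are **co-terminal** if they have the same interval and the same ends.

We identify a TLG with its representation $G\subset\mathbb T\times\mathbb R^2$. Thus $G$ is a union of arcs, called **edges**. The interior of an edge meets no other edge, and a bounded set meets only finitely many edges. In particular, every union of edges is closed.

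A **time-path** is an arc contained in $G$. It is **full** if its interval is $\mathbb T$. Two co-terminal time-paths are the sides of a **simple cell** if no time-path meets both of their interiors.

**Definition 1.1.** A time-path $e$ in a closed set $H\subset G$ is an **ear** of $H$ if $H\setminus e^\circ$ is closed and contains a time-path co-terminal with $e$.

A **tower** is a finite or infinite sequence of closed sets $G_0\subset G_1\subset\cdots$ with union $G$, such that $G_0$ is a full time-path and
$$G_{n-1}=G_n\setminus e_n^\circ\quad\text{for some ear } e_n \text{ of } G_n .$$
We call $G$ a **TLG$^*$** if it has a tower.

*Remark.* The towers of [1, 6], started from the one-edge graph, are towers in this sense. We omit the steps that only subdivide an edge, since they change neither the set nor the process. The further conditions on initial and terminal edges in [6] will not be needed.

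**Lemma 1.2.** *Let $(G_n)$ be a tower.*

*(a) Let $e\subset H\subset G$, where $e$ is a time-path and $H\setminus e^\circ$ is closed. A time-path in $H$ that meets $e^\circ$ agrees with $e$ at all their common times.*

*(b) Every point and every time-path of $G_n$ lies on a full time-path in $G_n$.*

*(c) Every bounded subset of $G$ lies in some $G_n$.*

*Proof.* (a) Over the interior of the interval of $e$, the closed sets $e$ and $H\setminus e^\circ$ are disjoint. The part of the given path over these times is connected, so it lies in $e$. Continuity takes care of the ends.

(b) If every point of $G_{n-1}$ lies on a full time-path in $G_{n-1}$, then $e_n$ can be prolonged from its ends to a full time-path. This proves the claim for points by induction. Any time-path can then be prolonged in the same way.

(c) An interior point of an edge lies on a full time-path in some $G_n$. By (a) with $H=G$, that path contains the edge. A bounded set meets finitely many edges. ∎

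### 1.2. Retracts

**Definition 1.3.** A set $H\subset G$ is a **retract** if there is a continuous time-preserving map $r:G\to H$ that fixes every point of $H$.

A retract is closed, and $r$ sends each time-path to a time-path over the same interval.

Fix a tower $(G_n)$. For a time-path $q\subset G_{n-1}$ co-terminal with $e_n$, the **fold** $\varphi_q:G_n\to G_{n-1}$ fixes $G_{n-1}$ and sends each point of $e_n$ to the point of $q$ with the same time. It is continuous.

**Lemma 1.4.** *Every $G_n$ is a retract.*

*Proof.* Choose a fold $\varphi_k:G_k\to G_{k-1}$ for each $k>n$, and set $r=\varphi_{n+1}\circ\cdots\circ\varphi_k$ on $G_k$. These definitions agree with one another and fix $G_n$. By Lemma 1.2(c), $r$ is continuous. ∎

**Lemma 1.5.** *Let $e$ be an ear of a retract $H$, and let $q\subset H\setminus e^\circ$ be co-terminal with $e$. Then $e$ and $q$ form a simple cell of $G$.*

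*Proof.* If a time-path met both $e^\circ$ and $q^\circ$, so would its image under the retraction onto $H$. This contradicts Lemma 1.2(a). ∎

**Lemma 1.6 (exchange).** *Let $n\ge1$, and let $H\subset G_n$ be a retract not contained in $G_{n-1}$. Then $e_n\subset H$, and there is a time-path $q\subset G_{n-1}$, co-terminal with $e_n$, such that*

*(i) either $q\subset H$ or $q^\circ\cap H=\emptyset$;*

*(ii) the set $H'=(H\setminus e_n^\circ)\cup q\subset G_{n-1}$ is a retract.*

*Proof.* Let $r$ be a retraction onto $H$, and write $e=e_n$. Since $r$ fixes a point of $e^\circ$, Lemma 1.2(a) in $G_n$ gives $r(e)=e$. So $e\subset H$.

Take $p\subset G_{n-1}$ co-terminal with $e$. Then $r(p)$ is also co-terminal with $e$, and by Lemma 1.2(a) there are two possibilities.

- If $r(p)$ misses $e^\circ$, put $q=r(p)$. Then $q\subset H\setminus e^\circ$.
- If $r(p)=e$, put $q=p$. Then $r$ moves every point of $q^\circ$, so $q^\circ\cap H=\emptyset$.

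In both cases $\varphi_q\circ r$ maps $G$ into $H'$ and fixes every point of $H\setminus e^\circ$ and of $q$. ∎

Let $(H_m)$ be a second tower, with ears $f_m$. If $\mathbb T$ is bounded, then each $H_m$ is compact and so lies in some $G_n$. In that case the next lemma holds with $\iota$ the identity. It is needed only for unbounded time.

**Lemma 1.7.** *For every bounded $D\subset H_m$ there is a time-preserving homeomorphism $\iota$ from $H_m$ onto a retract contained in some $G_n$, such that $\iota$ fixes every point of $D$.*

*Proof.* Choose $T$ so that $D$ and the ends of $H_0,f_1,\dots,f_m$ have times in $(-T,T)$. The part of $H_m$ with times in $[-T,T]$ is compact, so it lies in some $G_n$. Let $\iota$ fix this part.

The part of $H_m$ with times outside $(-T,T)$ consists of finitely many disjoint arcs $\gamma$, each with one end. By Lemma 1.2(b), each $\gamma$ is co-terminal with some $\gamma'\subset G_n$. Let $\iota$ map $\gamma$ onto $\gamma'$, preserving time.

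Let $r$ be a retraction onto $H_m$. By connectedness $r(\gamma')=\gamma$, so $r\circ\iota$ is the identity. Hence $\iota$ is a homeomorphism onto its image, and $\iota\circ r$ is a retraction onto that image. ∎

## 2. Processes built along a tower

For a real-valued process $X=(X(z):z\in G)$ and a set $P\subset G$, let $X_P$ be the restriction of $X$ to $P$. We write
$$P\perp Q\mid R$$
if $X_P$ and $X_Q$ are conditionally independent given $X_R$. Rules (A1) and (A2) for this relation are recalled in the Appendix.

### 2.1. Construction

Let $\mathcal M=(\mu_\sigma)$ assign to each full time-path $\sigma$ the distribution of a continuous or RCLL process on $\mathbb T$. We regard that process as indexed by the points of $\sigma$. We call $X$ an **$\mathcal M$-process** if $X_\sigma$ has distribution $\mu_\sigma$ for every $\sigma$.

**Definition 2.1** ([6, §2.3]). The **(3T) conditions** are the following.

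- **(T1)** $G$ is a TLG$^*$.
- **(T2)** Any two distributions $\mu_\sigma$ and $\mu_{\sigma'}$ have the same marginal on $\sigma\cap\sigma'$.
- **(T3)** If $q\subset\sigma$ is a side of a simple cell, then $q\perp\sigma\setminus q^\circ\mid\partial q$ under $\mu_\sigma$.

We assume these conditions throughout §2.

*Remarks.* (1) In [6], (T2) is written for common edges. Agreement on all common points is automatic whenever an $\mathcal M$-process exists, as the uniqueness theorem there assumes.

(2) Condition (T3) holds if every $\mu_\sigma$ is Markov. We use it only for cells that have the same time interval as one of the ears in the towers being compared.

For a time-path $e\subset\sigma$, let $\mu_e$ be the marginal of $\mu_\sigma$ on $e$. By (T2) it does not depend on $\sigma$. The **bridge** $\mu_e(\,\cdot\mid y)$ is its regular conditional distribution given the values $y$ on $\partial e$.

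**Definition 2.2.** A process $X$ is **built along** the tower $(G_n)$ if $X_{G_0}$ has distribution $\mu_{G_0}$ and, for each $n\ge1$, the conditional distribution of $X_{e_n}$ given $X_{G_{n-1}}$ is $\mu_{e_n}(\,\cdot\mid X_{\partial e_n})$.

Once versions of the bridges are chosen, the Ionescu-Tulcea theorem gives such a process and determines its distribution. The next lemma shows that $X_{\partial e_n}$ has the distribution prescribed by $\mu_{e_n}$, so the choice of versions does not matter.

**Lemma 2.3.** *A process built along a tower is an $\mathcal M$-process.*

*Proof.* We first treat full time-paths $\sigma\subset G_n$, by induction on $n$. The case $n=0$ holds by definition. If $\sigma\not\subset G_{n-1}$, then $e_n\subset\sigma$ by Lemma 1.2(a). Replacing $e_n$ by a co-terminal path shows that $\tau=\sigma\setminus e_n^\circ$ lies on a full time-path in $G_{n-1}$. By induction and (T2), $X_\tau$ has the distribution prescribed by $\mu_\sigma$.

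Given $X_\tau$, the process $X_{e_n}$ is a bridge. By Lemmas 1.4 and 1.5 and (T3), the same is true under $\mu_\sigma$. So $X_\sigma$ has distribution $\mu_\sigma$.

For an arbitrary $\sigma$, each bounded piece lies on a full time-path in some $G_n$, by Lemma 1.2. Now (T2) identifies the finite-dimensional distributions of $X_\sigma$. ∎

### 2.2. A Markov property of retracts

Let $X$ be built along $(G_n)$. For $P,Q,R\subset G_{n-1}$ we have
$$\partial e_n\subset P\ \text{ and }\ P\perp Q\mid R\quad\Longrightarrow\quad P\cup e_n\perp Q\mid R. \tag{2.1}$$
Indeed, $e_n\perp G_{n-1}\mid\partial e_n$ by construction. Hence $e_n\perp Q\mid R\cup P$ by (A1), and (A2) applies.

**Proposition 2.4.** *Let $H\subset G_n$ be a retract. If $H=K\cup\sigma$, where $K$ is closed and $\sigma$ is a full time-path, then*
$$K\perp\sigma\mid K\cap\sigma .$$

*Proof.* We use induction on $n$. For $n=0$ we have $K\subset\sigma$, and there is nothing to prove.

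Let $n\ge1$. We may assume that $H\not\subset G_{n-1}$. We may also assume that $K$ is the closure of $H\setminus\sigma$: any other choice of $K$ only adds points of $\sigma$, and is then covered by (A1). Put $W=K\cap\sigma$ and $e=e_n$, and take $q$ and $H'$ from Lemma 1.6. By Lemma 1.2(a) there are two cases.

*Case 1: $\sigma\subset G_{n-1}$.* Then $e\subset K$. Put $K'=K\setminus e^\circ$ if $q\subset H$, and $K'=(K\setminus e^\circ)\cup q$ otherwise. This set is closed, $H'=K'\cup\sigma$, and $K'\cap\sigma=W$. By induction, $K'\perp\sigma\mid W$. Since $\partial e\subset K'$ and $K\subset K'\cup e$, the claim follows from (2.1).

*Case 2: $e\subset\sigma$.* Then $K\subset G_{n-1}$. Put $\tau=\sigma\setminus e^\circ$, so that $W=K\cap\tau$. By (2.1) with $P=\tau$, it suffices to show that
$$K\perp\tau\mid W. \tag{2.2}$$
The set $\sigma'=\tau\cup q$ is a full time-path and $H'=K\cup\sigma'$. So induction gives
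$$K\perp\tau\mid W\cup(K\cap q^\circ). \tag{2.3}$$
If $q^\circ\cap H=\emptyset$, this is (2.2).

Otherwise $q^\circ\subset H\setminus\sigma$. Then $q\subset K$ and $\partial q\subset W\subset\tau$, and (2.3) reads $K\perp\tau\mid W\cup q$. By Lemma 1.5 applied to $G_n$, the path $q$ is a side of a simple cell. Lemma 2.3 and (T3) for $\sigma'$ give $q\perp\tau\mid\partial q$, and hence $q\perp\tau\mid W$ by (A1). Now (A2) gives (2.2). ∎

### 2.3. Uniqueness of the distribution

**Theorem 2.5** (Tadić). *Let $G$ be a TLG$^*$ with finitely or infinitely many vertices, and let $\mathcal M$ satisfy the (3T) conditions. A process built along one tower of $G$ is built along every tower of $G$. In particular, the $\mathcal M$-processes built along any two towers have the same distribution.*

*Proof.* Let $X$ be built along $(G_n)$, and let $(H_m)$ be a tower with ears $f_m$. By Lemma 2.3, $X_{H_0}$ and $X_{f_m}$ have distributions $\mu_{H_0}$ and $\mu_{f_m}$. It remains to show that
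$$H_{m-1}\perp f_m\mid\partial f_m\qquad(m\ge1). \tag{2.4}$$

Let $D\subset H_m$ be a finite set containing $\partial f_m$, and take $\iota$ from Lemma 1.7. Then $f=\iota(f_m)$ is an ear of the retract $H=\iota(H_m)\subset G_n$. By Lemma 1.2(b) for $H_m$, there is a full time-path $\sigma$ with $f\subset\sigma\subset H$. We have
$$H\setminus f^\circ\perp f\mid\sigma\setminus f^\circ\qquad\text{and}\qquad\sigma\setminus f^\circ\perp f\mid\partial f .$$
The first relation follows from Proposition 2.4 with $K=H\setminus f^\circ$. The second follows from Lemma 1.5, Lemma 2.3 and (T3).

By (A2), $H\setminus f^\circ\perp f\mid\partial f$. Since $\iota$ fixes $D$, this gives $H_{m-1}\cap D\perp f_m\cap D\mid\partial f_m$. As $D$ is arbitrary, (2.4) follows. ∎

The process of Theorem 2.5 is called the **natural $\mathcal M$-process**. The conjecture of Burdzy and Pal is the case in which $G$ is one of their graphs and all the $\mu_\sigma$ equal one Markov distribution.

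## 3. Natural Brownian motion on a rhombus grid

### 3.1. The grid and its covariance

Fix $\alpha\ge0$ and put $h=n^{-1/2-\alpha}$. The **rhombus grid** in the $(t,x)$-plane has vertices $(jh,k/n)$, where $j\equiv k \pmod 2$. Straight edges join $(jh,k/n)$ to $((j+1)h,(k\pm1)/n)$. Let $\sigma_k$ be the zigzag full time-path in the strip $k/n\le x\le(k+1)/n$.

Every $\sigma_l$ starts a tower. Indeed, for $k>l$, cut $\sigma_k$ into pieces over the intervals $[jh,(j+2)h]$ with $j\equiv k\pmod 2$. Each piece is co-terminal with a part of $\sigma_{k-1}$. Treat $k<l$ symmetrically. Each piece requires only finitely many earlier ones, so the pieces can be listed as the ears of a tower.

Let every $\mu_\sigma$ be the distribution of a two-sided Brownian motion $B$ with $B(0)=0$. This is a Markov process, so the (3T) conditions hold. Let $X$ be the natural process, which is centered Gaussian, and let $B_k(t)$ be its value on $\sigma_k$ at time $t$.

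Below, $(S_j)$ is a simple random walk from $0$, and $c_s(t)=\max(-s,\min(t,s))$ for $s\ge0$.

**Lemma 3.1.** *For $k\ge l$ and $s,t\ge0$,*
$$\big|\mathbb E[B_k(t)B_l(s)]-\mathbb E\,c_s(t+hS_{k-l})\big|\le3h .$$
*The covariance is unchanged when both times change sign, and it vanishes for times of opposite signs.*

*Proof.* The case $k=l$ is clear, so let $k>l$. By Theorem 2.5, $X$ is built along the tower that starts at $\sigma_l$. Fix $s\in\mathbb R$, put $g_k(t)=\mathbb E[B_k(t)B_l(s)]$ for $t\ge0$, and extend $g_k$ to an odd function.

The mean of a Brownian bridge is linear between its ends. The exception is the bridge over $[-h,h]$, whose mean vanishes at $0$ and is linear on each half. By oddness, in both cases $g_k$ is the linear interpolation of $g_{k-1}$ on the mesh $\{jh:j\equiv k \pmod 2\}$. Iterating,
$$g_k(t)=\mathbb E\,g_l(\xi+hS_{k-l-1}),$$
where $\xi$ is a random mesh point, independent of the walk, with $|\xi-t|\le2h$.

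If $s\ge0$, then $g_l=c_s$, which is $1$-Lipschitz, and the estimate follows. If $s<0$, then $g_l=0$ and so $g_k=0$. Symmetry under $t\mapsto-t$ gives the remaining cases. ∎

### 3.2. The limit

As in [6], extend $X$ to a continuous field $Y_n$ on $\mathbb R^2$. Set $Y_n(0,x)=0$, and for each fixed $x$ interpolate linearly in $t$ between the points already defined.

Let $p_v(t,z)$ be the transition density of Brownian motion killed at $0$, and let $\mathbb W$ be a white noise on $\mathbb R^2$ independent of $B$. For $\alpha=0$ and $t,x>0$, put
$$u(t,x)=\int_0^\infty p_x(t,z)B(z)\,dz+\int_0^x\!\!\int_0^\infty p_{x-v}(t,z)\,\mathbb W(dz,dv). \tag{3.1}$$
This is the mild solution of
$$\partial_xu=\tfrac12\partial_{tt}u+\mathbb W,\qquad u(t,0)=B(t),\qquad u(0,x)=0.$$
Define $u$ in the other quadrants by the reflected formula, each with its own part of the noise, and take a continuous version. For $\alpha>0$, put $u(t,x)=B(t)$.

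**Theorem 3.2** (Tadić). *As $n\to\infty$, $Y_n$ converges in distribution to $u$, for the topology of uniform convergence on compact sets.*

*Proof.* Set $Z_n(t,k/n)=B_k(t)$ and interpolate linearly in $x$. Lemma 3.1 with $s=t$ gives, for $k>l$,
$$\mathbb E\big(B_k(t)-B_l(t)\big)^2\le6h+2h\,\mathbb E|S_{k-l}|\le8\sqrt{(k-l)/n}.$$
Each $B_k$ is a Brownian motion, so
$$\|Z_n(t,x)-Z_n(s,y)\|_2\le|t-s|^{1/2}+9|x-y|^{1/4}.$$
By (A4), the fields $Z_n$ are tight.

The value $Y_n(t,x)$ is a convex combination of values of $Z_n$ within distance $2h+1/n$ of $(t,x)$. By tightness, $Y_n-Z_n\to0$ in probability, uniformly on compact sets. All the fields are centered Gaussian, so it remains to compare the covariances of $Z_n$ and $u$. Both vanish when $ts\le0$, and by symmetry we may take $s,t>0$.

Let $k=\lfloor nx\rfloor$ and $l=\lfloor ny\rfloor$. By the central limit theorem, $hS_{|k-l|}$ converges in distribution to $\sqrt d\,N$, where $N$ is standard normal. Here $d=|x-y|$ if $\alpha=0$, and $d=0$ if $\alpha>0$. Since $c_s$ is bounded and continuous, Lemma 3.1 and the increment bound give
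$$\mathbb E[Z_n(t,x)Z_n(s,y)]\longrightarrow\mathbb E\,c_s(t+\sqrt d\,N)=\frac12\int_d^\infty p_v(t,s)\,dv. \tag{3.2}$$
The equality follows from the reflection principle, the semigroup property and the Green function identity $\min(t,s)=\frac12\int_0^\infty p_v(t,s)\,dv$.

For $\alpha>0$ the limit is $\min(t,s)$, as required. For $\alpha=0$, the first term of (3.1) contributes
$$\frac12\int_{|x|+|y|}^\infty p_v(t,s)\,dv$$
to the covariance of $u$. The second term contributes nothing if $xy\le0$, in which case $|x|+|y|=|x-y|$. If $xy>0$, it contributes
$$\int_0^{\min(|x|,|y|)}p_{|x|+|y|-2v}(t,s)\,dv=\frac12\int_{|x-y|}^{|x|+|y|}p_v(t,s)\,dv .$$
In both cases the sum is the right side of (3.2). ∎

## Appendix. Independence and tightness

The following facts are standard; see [2] and [4].

The relation $P\perp Q\mid R$ is symmetric in $P$ and $Q$. It is preserved when these sets are shrunk, or enlarged by points of $R$. It holds as soon as it holds for all finite subsets of $P$ and $Q$. It also obeys two rules.

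**(A1)** If $P\perp Q\mid R$ and $R\subset R'\subset R\cup Q$, then $P\perp Q\mid R'$.

**(A2)** If $P\perp Q\mid R$ and $P'\perp Q\mid R\cup P$, then $P\cup P'\perp Q\mid R$.

We also use two facts about distributions of processes.

**(A3)** Spaces of continuous or RCLL paths are standard Borel, so regular conditional distributions exist on them. An initial distribution and a sequence of probability kernels determine a unique distribution on the product space (Ionescu-Tulcea).

**(A4)** Let $Z_n$ be continuous centered Gaussian fields on $\mathbb R^2$ with $Z_n(0)=0$. Suppose that on each compact set $\|Z_n(a)-Z_n(b)\|_2\le C|a-b|^\beta$, with $C,\beta>0$ independent of $n$. Then $(Z_n)$ is tight for uniform convergence on compact sets. This is the Kolmogorov–Chentsov criterion applied to a high Gaussian moment.
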